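\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The critical scale for toral nodal domains]{The critical scale for the number of nodal domains of toral eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that, for almost all eigenvalues $E$, every flat toral eigenfunction obeys the Nazarov--Sodin law in every ball of radius at least $(\log E)^{\frac{\log 2}{2}+\epsilon}/\sqrt E$, and that the exponent $\frac{\log 2}{2}$ cannot be lowered. At this scale the high moments of an eigenfunction can diverge. We replace the method of moments in Bourgain's de-randomisation by an inverse theorem: a wave which is not Gaussian correlates with one of polynomially many fixed functions.
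\end{abstract}
\maketitle

\section{Introduction}
\subsection{Laplacian eigenfunctions and nodal domains}
Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and let $S$ be the set of positive integers which are sums of two squares. For $E\in S$, the real, $L^2$-normalised Laplace eigenfunctions with eigenvalue $4\pi^2E$ are the sums
\begin{equation}\label{function}
f(x)=\sum_{\xi\in\mathbb Z^2,\ |\xi|^2=E}a_\xi e^{2\pi i\langle x,\xi\rangle},\qquad a_{-\xi}=\overline{a_\xi},\qquad\sum_\xi|a_\xi|^2=1.
\end{equation}
We write $N=N(E)$ for the number of terms. Along a density one subset of $S$, see for example \cite[Section 2]{GW},
\begin{equation}\label{N}
N=(\log E)^{\frac{\log 2}{2}+o(1)}.
\end{equation}
The \emph{nodal domains} of $f$ are the components of $\{f\ne0\}$. For $s<1/2$, let $\cN_f(s,z)$ be the number of those contained in the ball $B(s,z)$ of radius $s$ and centre $z$.

\subsection{The Random Wave Model}
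Berry's model \cite{B}, combined with the theorem of Nazarov and Sodin \cite{NS}, suggests that $\cN_f(s,z)$ is asymptotically proportional to $s^2E$ as soon as $s\sqrt E\to\infty$. The expected constant is the Nazarov--Sodin constant $c_{NS}(\mu_f)$, recalled in Section \ref{gauss}, of the measure
\[
\mu_f=\sum_\xi|a_\xi|^2\delta_{\xi/\sqrt E}.
\]
Fix a function $u(N)=N^{o(1)}$ and call $f$ \emph{flat} if $\max|a_\xi|^2\le u(N)/N$.

On the whole torus the prediction was confirmed, for generic $E$, by Bourgain \cite{BU} and Buckley and Wigman \cite{BW}. Sartori \cite[Theorem 1.1]{S1} proved it for almost all $E$, all flat $f$ and all balls of radius $s>E^{-1/2+\epsilon}$. By \cite[Remark 1.2]{S1} and \cite{S2}, it is enough that $s\sqrt E$ grow faster than \emph{every} power of $\log E$. To our knowledge, no fixed power was known to suffice.

\subsection{Statement of main results}
We find the exact power.

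\begin{thm}\label{main}
There is a density one subset $S'\subset S$ such that, for every $\epsilon>0$,
\[
\cN_f(s,z)=\big(c_{NS}(\mu_f)+o(1)\big)\pi s^2E\qquad\text{as }E\to\infty\text{ in }S',
\]
uniformly for $f$ flat, $z\in\mathbb T^2$ and
\[
\frac{(\log E)^{\frac{\log 2}{2}+\epsilon}}{\sqrt E}\le s<\frac12.
\]
\end{thm}

The error is written additively because $c_{NS}$ vanishes at certain atomic measures. Below this exponent the law fails.

\begin{thm}\label{sharp}
Let $E\in S$ with $N$ sufficiently large, and let $z\in\mathbb T^2$. There is an $f$ as in \eqref{function} with $\max|a_\xi|^2\le10/N$ and
\[
\cN_f(s,z)=0\qquad\text{for all }s\le\frac{N}{500\sqrt E}.
\]
Along a density one subset of $S$, these functions satisfy $c_{NS}(\mu_f)\gg1$.
\end{thm}

By \eqref{N}, the critical exponent is therefore $\frac{\log2}{2}=0.3465\ldots$. We do not treat the transition range $s\sqrt E=N^{1+o(1)}$, and we obtain no rate of convergence.

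\subsection{Bourgain's de-randomisation without moments}
As in \cite{BU,BW,S1}, the task is to show that $f$ looks Gaussian around a random point of the ball. Those papers compute all the moments of $f$, and this cannot work at any fixed power of $\log E$. Indeed, if $a_\xi=N^{-1/2}$, the peak at the origin contributes $\gg N^l/(s^2E)$ to the $2l$-th moment over $B(s,0)$. Near the critical scale even the sixth moment diverges.

We use only the second and fourth moments. The main new ingredient, Proposition \ref{inverse}, says roughly that a non-Gaussian wave on a ball of $R$ wavelengths, whose energy is spread over many directions, correlates with one of $R^{O(1)}$ fixed functions. It holds uniformly for a family of conics degenerating to the parabola, where theta sums give non-Gaussian waves \cite{M}.

For $R=N^{1+\epsilon}$ there are $\exp(O(\log\log E))$ functions to avoid. A given one correlates with some flat eigenfunction only with probability $\exp(-c(\log\log E)^2)$, in a random model for the lattice points. A union bound then treats all coefficients and all centres at once. A separate argument covers eigenfunctions whose energy concentrates near a few directions.

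\subsection{Related results}
Granville and Wigman \cite{GW} proved that, for almost all $E$, the $L^2$-mass of every eigenfunction equidistributes above the exponent $1+\frac{\log2}3$, and that this fails below $\frac{\log 2}2$. Their counterexample has four frequencies, so it is not flat. The nodal length of \emph{random} eigenfunctions at logarithmic scales is studied in \cite{S2}. The recent $L^p$ bounds \cite{XZ,V} hold for all $E$, but concern moments over the whole torus.

The random model in Section \ref{NT} appears in \cite[Remark 3.3]{GW} and in the work of Kurlberg and Lester \cite{KL}. We also borrow several classical devices: Zygmund's fourth moment argument \cite{Z}, the product $\prod(1+iX_j)$ of Salem and Zygmund \cite{SZ}, the energy increment of Frieze and Kannan \cite{FK}, strict subadditivity as in concentration-compactness \cite{L}, and the proof of Furstenberg's multiple weak mixing theorem \cite{F}.

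\subsection{Notation}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, and $A\asymp B$ if $A\ll B\ll A$. The ball of radius $r$ about the origin is $B(r)$. We identify $\mathbb R^2$ with $\mathbb C$ and put
$\Lambda=\Lambda_E=\{\xi/\sqrt E:\xi\in\mathbb Z^2,\ |\xi|^2=E\}\subset\mathbb S^1$.

\section{Preliminaries}
\subsection{Number theoretic background}\label{NT}
Here $X\to\infty$, $L=\log\log X$, and ``almost all'' refers to $E\in S\cap(X/2,X]$. We use Landau's theorem, $\#(S\cap[1,X])\sim cX/\sqrt{\log X}$, and the theorem of Kubilius \cite{K}: a sector of angle $\alpha$ contains
\[
\frac{2\alpha}{\pi}\int_2^y\frac{dt}{\log t}+O\big(ye^{-c\sqrt{\log y}}\big)
\]
Gaussian primes of norm at most $y$. Write $E=mp_1\cdots p_k$, where the $p_j$ are the prime factors of $E$ which are $1$ modulo $4$ and exceed $Y=\exp(L^3)$.

\begin{lem}\label{smallprimes}
For almost all $E$ the $p_j$ are distinct, $\#\Lambda_m\le L^5$, and the points of $\Lambda_m$ are $L^{-5}$-separated.
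\end{lem}
\begin{proof}
Let $d$ be a product of primes which are $1$ modulo $4$. By Landau's theorem, the proportion of $E$ divisible by $d$ is $O(1/d)$ if $d\le\sqrt X$, and it is always $O(\sqrt{\log X}/d)$. Summing over $d=p^2$ with $p>Y$ gives the first claim.

Let $m_1$ be the part of $m$ composed of primes which are $1$ modulo $4$. The mean of $\log m_1$ is $O(\log Y)$, so we may assume $m_1\le\exp(L^4)$. The number of divisors of $m_1$, which is $\#\Lambda_m/4$, then has mean $O(L^4)$. This gives the second claim.

The ratio of two points of $\Lambda_m$ is a unit times $w/\overline w$, where $w\in\mathbb Z[i]$ and $|w|^2$ divides $m_1$. If the third claim fails, the distance from $\arg w$ to $\frac\pi4\mathbb Z$ is non-zero and $O(L^{-5})$. There are $O(L^{-5}y)$ such $w$ of norm at most $y$. Hence the sum of $|w|^{-2}$ over those of norm at most $\exp(L^4)$ is $O(1/L)$.
\end{proof}

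Call $(m,k)$ \emph{typical} if it comes from an $E$ satisfying Lemma \ref{smallprimes} and \eqref{N}. The \emph{model} attached to it consists of the $N=2^k\#\Lambda_m$ random points
\[
\zeta e^{i\langle v,\theta\rangle},\qquad\zeta\in\Lambda_m,\quad v\in\{\pm1\}^k,
\]
where $\theta$ is uniform on $(\mathbb R/2\pi\mathbb Z)^k$.

\begin{lem}\label{model}
Suppose that, with probability $1-o(1)$ uniformly in typical $(m,k)$, a property holds for every configuration obtained from the model by rotating each antipodal pair through an angle at most $(\log X)^{-4}$. Then $\Lambda_E$ has the property for almost all $E$.
\end{lem}
\begin{proof}
Split $(Y,\infty)$ into intervals $(y,y+y/\log X]$. A \emph{cell} is the set of tuples $(m,p_1,\dots,p_k)$ with a fixed typical $(m,k)$ and with each prime $p_j\equiv1\pmod4$ in a fixed interval. Keep the cells containing a tuple with product at most $X$. All their tuples have product at most $2X$. Give each tuple the weight $1/k!$. Almost every $E$ then has total weight $1$, and the weight of all the cells is at most $\#(S\cap[1,2X])$. So it suffices to show that, in each cell, the tuples with distinct primes for which the property fails have proportion $o(1)$.

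Choose a tuple of the cell, and a Gaussian prime $\varpi_j$ of each norm $p_j$, uniformly at random. The angles $\arg\varpi_j$ are independent. By Kubilius' theorem their distribution functions are within $(\log X)^{-5}$ of the uniform one, so we can couple them with $\theta$ in such a way that $|\arg\varpi_j-\theta_j|\ll(\log X)^{-5}$. When the $p_j$ are distinct, $\Lambda_E$ is the model with $\arg\varpi_j$ in place of $\theta_j$. Since $k\ll L$, the lemma follows.
\end{proof}

A quadruple of points is \emph{paired} if it splits into two antipodal pairs.

\begin{lem}\label{four}
Fix $0<\kappa<1/4$. For almost all $E$:
\begin{enumerate}
\item at most $N^{2-\kappa/2}$ unpaired quadruples in $\Lambda$ satisfy $|\xi_1+\dots+\xi_4|\le N^{-1-\kappa}$;
\item at most $N^{1-\kappa/2}$ pairs in $\Lambda$ satisfy $0<|\xi_1+\xi_2|\le N^{-1-\kappa}$;
\item every arc of length $N^{-2\kappa}$ contains $O(N^{1-\kappa/2})$ points of $\Lambda$.
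\end{enumerate}
\end{lem}
\begin{proof}
Appending $(\xi,-\xi)$ to a pair shows that (1) implies (2). Cutting the arc into pieces of length $N^{-1-\kappa}$ shows that (2) implies (3). Put $\rho=2N^{-1-\kappa}$. By Lemma \ref{model} and Markov's inequality, it suffices to bound by $N^{2-\kappa+o(1)}$ the expected number of unpaired quadruples in the model whose sum has modulus at most $\rho$.

Unit complex numbers satisfy
\[
\big||\xi_1+\xi_2+\xi_3|^2-1\big|=|\xi_1+\xi_2||\xi_2+\xi_3||\xi_3+\xi_1|,
\]
and one factor on the right is at least $2/3$. So if $\xi_2/\xi_1$ and $\xi_3/\xi_1$ are independent and uniform, then $|\xi_1+\xi_2+\xi_3|=1+O(\rho)$ has probability $O(\rho\log N)$. We sort the quadruples by the dimension $j$ of the affine span of their sign vectors. Such a span contains at most $2^j$ sign vectors.

If $j=3$, there are at most $N^4$ quadruples, each with probability $O(\rho^2\log N)$. If $j=2$, there are $O(N^3L^5)$, each with probability $O(\rho\log N)$. If $j=1$, there are $O(N^2L^{10})$. The sum then has modulus $|w+w'e^{i\alpha}|$, with $\alpha$ uniform and $w,w'$ sums of points of $\Lambda_m$. For an unpaired quadruple $\max(|w|,|w'|)\ge L^{-5}$, so the probability is $O(\rho L^5)$. If $j=0$, there are at most $NL^{15}$ quadruples. Each case contributes at most $N^{2-\kappa+o(1)}$.
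\end{proof}

\begin{lem}\label{thin}
Fix $0<\kappa<1/4$. For each $X$, let $\mathcal U_X$ be a family of $(\log X)^{O(1)}$ subsets of $\mathbb S^1$, each of whose $(\log X)^{-3}$-neighbourhoods has length at most $(\log X)^{-\kappa}$. Then almost all $E$ satisfy $\#(\Lambda\cap U)\le N(\log X)^{-\kappa/2}$ for every $U\in\mathcal U_X$.
\end{lem}
\begin{proof}
We apply Lemma \ref{model}. Put $\alpha=(\log X)^{-\kappa/2}$ and $n=\lfloor k/2\rfloor$. If the bound fails for $U$, then for some $\zeta\in\Lambda_m$ at least $\alpha2^k$ vectors $v$ place $\zeta e^{i\langle v,\theta\rangle}$ in the neighbourhood of $U$. Since $2^n\le\alpha2^{k-1}$, they form at least $(\alpha2^{k-1})^n$ linearly independent $n$-tuples. For any linearly independent tuple the angles $\langle v,\theta\rangle$ are independent and uniform. So the expected number of such tuples landing in the neighbourhood is at most $(\alpha^22^k)^n$. The probability of failure is thus at most $L^5(2\alpha)^n\le\exp(-c\kappa L^2)$, and there are only $\exp(O(L))$ sets $U$.
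\end{proof}

\subsection{Gaussian fields and the Nazarov--Sodin constant}\label{gauss}
For a probability measure $\mu$ on $\mathbb S^1$ invariant under $\xi\mapsto-\xi$, let $F_\mu$ be the centred stationary Gaussian field on $\mathbb R^2$ with covariance $\int e^{2\pi i\langle y,\xi\rangle}d\mu(\xi)$. Almost surely $F_\mu$ and $\nabla F_\mu$ have no common zero. This is clear if $\mu$ is supported on two points, and is Bulinskaya's lemma otherwise. Bounded nodal domains then correspond to closed nodal curves, through their outer boundaries. The following is due to Nazarov and Sodin \cite{NS} and Kurlberg and Wigman \cite[Proposition 1.1, Theorem 1.3]{KW}.

\begin{thm}\label{NS}
The expected number of nodal domains of $F_\mu$ contained in $[-\rho,\rho]^2$ is $4c_{NS}(\mu)\rho^2+O(\rho)$. The constant $c_{NS}(\mu)$ is weak$^\star$ continuous in $\mu$, and it is positive if $\mu$ has no atoms.
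\end{thm}

\section{An inverse theorem for non-Gaussian waves}\label{secinv}
This section involves no arithmetic. For $0<\delta\le\pi/2$ and $|t|\le1$, put
\[
\gamma(t)=\Big(\frac{\sin\delta t}{\delta},\frac{1-\cos\delta t}{\delta^2}\Big),\qquad p(\xi)=\xi_1^2+\delta^2\xi_2^2-2\xi_2,\qquad\nn(t)=\tfrac12\nabla p(\gamma(t)).
\]
Thus $\gamma$ is an affine image of a circular arc of length $2\delta$, and $p(\gamma(t))=0$. Uniformly in $\delta$, we have $|\nn|\asymp1$, $|\gamma(t)-\gamma(t')|\asymp|t-t'|$ and
\begin{equation}\label{det}
|\det(\nn(t),\nn(t'))|=\delta^{-1}|\sin\delta(t-t')|\gg\operatorname{dist}(t-t',2\mathbb Z).
\end{equation}

Divide $[-1,1]$ into $K\ge4$ equal intervals $J$, regarding the first and last as adjacent. Let $\cP$ be a finite family of disjoint closed intervals $I\subset(-1,1)$, each inside some $J$. Its \emph{mesh} is $\max|I|$. Given a large $R$, a \emph{wave} is a vector $g=(g_I)_{I\in\cP}$ with
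\[
g_I(x)=\int_Ie^{i\langle x,\gamma(t)\rangle}d\nu_I(t),
\]
where the $\nu_I$ are complex measures of total variation at most $R$. For a parameter $0<\vartheta<1$, define the following functions of $x\in\mathbb R^2$:
\begin{gather*}
X_I(g)=2\re\big(e^{-ix_2/\delta^2}g_I\big),\qquad Q_J(g)=\sum_{I\subset J}|g_I|^2,\qquad Q(g)=\sum_JQ_J(g),\\
d(g)=(Q(g)-1)_+^2+\sum_J(Q_J(g)-\vartheta)_+^2.
\end{gather*}
A \emph{window} is a density $W=W_{y,r}=(2\pi r^2)^{-1}e^{-|x-y|^2/2r^2}$ with $\log R\le r\le R$. We view $L^2(W;\mathbb C^{\cP})$ as a real Hilbert space, so that $\|g\|_W^2=\int Q(g)W$. For $\sigma\le1$, let $\cK_W(\sigma)$ be the set of waves with $\int d(g)W\le\sigma$. This set is convex and compact. Its elements satisfy $\int Q(g)^2W\le4$, so $\|g\|_W^2\le2$.

A \emph{dictionary} $\cD$ is a finite subset of the unit ball of this Hilbert space. We write $w\perp_\tau\cD$ if $|\langle w,q\rangle_W|\le\tau$ for all $q\in\cD$.

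\begin{prop}\label{inverse}
For $0<\lambda_0<1$ and $K\ge4$ there are $\vartheta=\vartheta(\lambda_0)>0$ and $\sigma=\sigma(\lambda_0,K)>0$ such that, for every $\cP$ of mesh at most $\sigma$, the following holds with some $C$. For all $R\ge C$ and all $\delta$, with $W=W_{0,R}$, there is a dictionary $\cD$ of size at most $R^C$ such that
\[
\Big|\int_{Q(g)\le2}\prod_{I\in\cP}(1+iX_I(g))\,W-1\Big|\le5\lambda_0
\]
for every $g\in\cK_W(\sigma)$ with $g\perp_{1/C}\cD$.
\end{prop}

In the rest of this section, $o(1)$ refers to $R\to\infty$ with $\cP$ fixed, uniformly in $\delta$, the windows and the waves. The letter $\epsilon$ is an auxiliary parameter, unrelated to Theorem \ref{main}.

\subsection{Estimates for waves}
Let $\nn_I$ be the value of $\nn$ at the midpoint of $I$.

\begin{lem}\label{waves}
Let $\cP$ have mesh at most $\sigma$, let $w$ be a difference of two waves, and put $V=|\sum_Iw_I|+Q(w)^{1/2}$. Let $W=W_{0,r}$ and fix $M\ge1$.
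\begin{enumerate}
\item $\int V^2W\ll\|w\|_W^2+o(1)$ and $\int V^4W\ll\int Q(w)^2W+o(1)$.
\item Let $I\ne I'$, let $\alpha$ be the minimum of $|\det(\nn(t),\nn(t'))|$ on $I\times I'$, and let $h$ be supported in $B(Mr)$ with $\int|h|^2W\le1$. Up to $o(1)$, the integrals $\int hw_Iw_{I'}W$ and $\int hw_I\overline{w_{I'}}W$ are given by forms on $L^2(W)\times L^2(W)$ of Hilbert--Schmidt norm $O_M(\alpha^{-1/2})$.
\item Up to $o(1)$, the map $w_I\mapsto1_{B(Mr)}w_I$ is given by an operator on $L^2(W)$ of Hilbert--Schmidt norm $O_M(\sqrt r)$.
\item $\int r^{-2}\langle x,\nn_I\rangle^2|w_I|^2W\ll\int\big(1+(\sigma+r^{-1})(1+|x|/r)^4\big)|w_I|^2W+o(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A chord of $\gamma((-1,1))$ is determined by its midpoint. So the sets $\gamma(I)+\gamma(I')$, indexed by unordered pairs, are disjoint, as are the sets $\gamma(I)$. This is also true for the limiting parabola $\delta=0$, so their mutual distances are bounded below in terms of $\cP$. Since $\widehat W(\xi)=e^{-r^2|\xi|^2/2}$ and $r\ge\log R$, the products $w_Iw_{I'}$ are orthogonal in $L^2(W)$ up to $o(1)$, and so are the $w_I$. This gives (1).

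Let $\psi$ be a Gaussian of width $\asymp r$, possibly multiplied by a polynomial in $x/r$. Outside any fixed neighbourhood $\Omega_I$ of $\gamma(I)$, the Fourier transform of $\psi w_I$ is $O(R^{-A}(1+|\xi|)^{-A})$ for every $A$. We take $\Omega_I$ small in terms of $\cP$ and absorb these tails in the $o(1)$. Put $D=-i\nabla$ and let $p_2$ be the quadratic part of $p$. Since $p(D)w_I=0$,
\begin{equation}\label{comm}
p(D)(\psi w_I)=\nabla p(D)\cdot\big((D\psi)w_I\big)-(p_2(D)\psi)w_I.
\end{equation}

(2) Take $\psi=e^{-|x|^2/r^2}$. By \eqref{comm} and Plancherel's theorem, the linear map
\[
w_I\mapsto\widetilde w_I=r^{-1}(1+r|p|)\,\widehat{\psi w_I}\,\big|_{\Omega_I}
\]
has norm $O(1)$ from a subspace of $L^2(W)$ to $L^2(\Omega_I)$. Extend it by zero on the orthogonal complement. The function $H=hW\psi^{-2}$ satisfies $\|H\|_{L^2(\mathbb R^2)}\ll_M1/r$. As forms in $\widetilde w_I$ and $\widetilde w_{I'}$, our integrals have kernels which are constant multiples of
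\[
\frac{r^2\widehat H(-\xi\mp\xi')}{(1+r|p(\xi)|)(1+r|p(\xi')|)}.
\]
For fixed $\xi\pm\xi'$, the map $\xi\mapsto(p(\xi),p(\xi'))$ has Jacobian $\gg\alpha$, and it is at most four-to-one by B\'ezout's theorem. Hence the squared $L^2$ norm of the kernel is $\ll r^4\|H\|_2^2\,\alpha^{-1}r^{-2}\ll_M\alpha^{-1}$.

(3) Fourier inversion recovers $1_{B(Mr)}w_I$ from $\widetilde w_I$. The squared norm of the kernel is $\ll_Mr^2\int_{\Omega_I}(1+r|p|)^{-2}\ll r$.

(4) Take $\psi=W^{1/2}$, $v=\psi w_I$ and $l(x)=\langle x,\nn_I\rangle$, and work in $L^2(\mathbb R^2)$. We have $D\psi=ix\psi/2r^2$, and $\nabla p=2\nn_I+O(\sigma)$ on $\Omega_I$. So \eqref{comm} gives $p(D)v=ir^{-2}lv$, with an error of norm $\ll r^{-1}(\sigma+r^{-1})\|(1+|x|/r)^2v\|_2$. Pair this with $lv$ and take imaginary parts. The claim follows because
\[
2\,|\operatorname{Im}\langle p(D)v,lv\rangle|=|\langle\nn_I\cdot\nabla p(D)v,v\rangle|\ll\|v\|_2^2+o(1).\qedhere
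\]
\end{proof}

\subsection{Taylor expansion}
Fix $c\in\{\pm1,\pm i\}$ and put $\Pi(g)=\re\big(c\prod_I(1+iX_I(g))\big)$. At each point $x$, this is a polynomial in $g(x)$ and its conjugate. Let $\Pi_v(g)$ be its second order Taylor polynomial at $v(x)$. For waves $v,g$, set
\[
\Gamma(v,g)=1_{Q(g)\le2}\,\Pi(g)-1_{Q(v)\le2}\,\Pi_v(g),
\]
\[
\cR_W(v,g)=\int\Gamma(v,g)W,\qquad\cT_W(v,g)=\int_{Q(v)\le2}\Pi_v(g)W.
\]
Thus $\cR_W(v,g)=\cT_W(g,g)-\cT_W(v,g)$.

\begin{lem}\label{taylor}
There are an absolute constant $C_0\ge1$ and numbers $\vartheta=\vartheta(\lambda_0)$ and $\eta=\eta(\lambda_0,K)$ in $(0,1)$ with the following property. Let $\epsilon>0$, let $\sigma$ be small enough, let $\cP$ have mesh at most $\sigma$, and let $R$ be large enough. Then, for every window and all $v,g,g'\in\cK_W(\sigma)$:
\begin{enumerate}
\item $\int\Gamma(v,g)^2W\ll1$ and $\cR_W(v,g)\le C_0\|g-v\|_W^2+\epsilon$.
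\item If $\|g-v\|_W^2\le4\eta$, then $\cR_W(v,g)\le\frac12\lambda_0\|g-v\|_W^2+\epsilon$.
\item There is a dictionary $\cD^0_W(v)$ of size at most $C=C(\epsilon,\cP)$ such that $g-g'\perp_{1/C}\cD^0_W(v)$ implies $|\cT_W(v,g)-\cT_W(v,g')|\le\epsilon$.
\item If $r\le2\log R$, then $\cK_W(\sigma)$ has a $\sqrt\eta$-net of size $R^{O_{\eta,\cP}(1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Translates of waves are waves, so we may centre $W$ at $0$. Put $w=g-v$ and $Q=Q(w)$, and let $V$ be as in Lemma \ref{waves}. For real $X_I$ with $\sum X_I^2\le8$,
\[
\prod_I(1+iX_I+itX_I(w))=\prod_I(1+iX_I)\prod_I(1+t\zeta_I),\qquad\zeta_I=\frac{iX_I(w)}{1+iX_I}.
\]
The first product on the right has modulus at most $e^4$. Also $|\sum\zeta_I|\ll V$ and $\sum|\zeta_I|^2\ll V^2$. By Newton's identities, the coefficient of $t^j$ is $O(V^j)$ for $j\le3$. Hence, for arbitrary waves,
\begin{equation}\label{pointwise}
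|\Gamma(v,g)|\ll1+V^2,
\end{equation}
and $|\Gamma(v,g)|\ll V^3$ where $Q(v),Q(g)\le2$. The latter condition fails on a set of $W$-measure at most $2\sigma$. Lemma \ref{waves}(1) and the Cauchy--Schwarz inequality now give $\int\Gamma^2W\ll1$ and
\begin{equation}\label{rem}
|\cR_W(v,g)|\ll\|w\|_W\Big(\int Q^2W\Big)^{1/2}+\sqrt\sigma+o(1).
\end{equation}
With $\chi=2d(g)^{1/2}+2d(v)^{1/2}$, we have $Q\le4+\chi$, $Q_J(w)\le4\vartheta+\chi$ and $\int\chi QW\ll\sqrt\sigma$. In particular $\int Q^2W\le4\|w\|_W^2+O(\sqrt\sigma)$, and (1) follows.

For (2), put $M=K/\sqrt\vartheta$ and expand $Q^2=\sum_{J,J'}Q_J(w)Q_{J'}(w)$. Equal or adjacent intervals contribute at most $3(4\vartheta+\chi)Q$. By \eqref{det}, Lemma \ref{waves}(2) and duality, the integral of the other terms over $B(Mr)$ is $O_{K,\vartheta}(\|w\|_W^4)+o(1)$.

Now let $|x|\ge Mr$. By \eqref{det}, if $c_1$ is a small constant, the intervals $I$ with $|\langle x,\nn_I\rangle|\le c_1|x|/K$ lie in at most three of the $J$. Therefore
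\[
Q\le3(4\vartheta+\chi)+Q',\qquad Q'\ll\vartheta\sum_Ir^{-2}\langle x,\nn_I\rangle^2|w_I|^2,
\]
where $Q'\le Q$ is the contribution of the remaining $I$. So $Q^2\ll\vartheta Q+Q'+\chi Q$ at such points. Using Lemma \ref{waves}(4) and adding the two regions,
\[
\int Q^2W\ll\vartheta\|w\|_W^2+O_{K,\vartheta}(\|w\|_W^4)+\sqrt\sigma+o(1).
\]
Insert this in \eqref{rem}, take $\vartheta$ to be a small multiple of $\lambda_0^2$, and then take $\eta$ small. This proves (2).

Since $\Pi$ is affine in each $g_I$, the function $\cT_W(v,g)-\cT_W(v,v)$ is a sum of real parts of integrals of $hw_IW$, $hw_Iw_{I'}W$ and $hw_I\overline{w_{I'}}W$. Here $I\ne I'$, and each $h$ is bounded and depends only on $v$. As $\int Q^2W\ll1$, restricting to $B(Mr)$ changes these integrals arbitrarily little if $M$ is large. By Lemma \ref{waves}(2), each quadratic term is then arbitrarily close to a form of bounded rank and norm. The singular vectors of these forms, with the normalised vectors representing the linear terms, form $\cD_W^0(v)$. This proves (3).

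Similarly, Lemma \ref{waves}(3) shows that $\cK_W(\sigma)$ lies within $\sqrt\eta/4$ of a subspace of dimension $O_{\eta,\cP}(r)$. This gives (4).
\end{proof}

We also need a standard energy increment argument.

\begin{lem}\label{greedy}
Let $\cK\subset\cK_W(1)$ be non-empty, closed and convex, and let $\tau>0$. Attach to each $v\in\cK$ a dictionary $\mathcal E(v)$ of size at most $n$. For every wave $v^*$ there is a set $\cV\subset\cK$ of size at most $(2n+1)^{8/\tau^2}$ such that each $g\in\cK$ has some $v\in\cV$ with $\|g-v\|_W\le\|g-v^*\|_W$ and $g-v\perp_\tau\mathcal E(v)$.
\end{lem}
\begin{proof}
The nearest point projection onto $\cK$ does not increase the distance to $g$. Start from the projection $v$ of $v^*$. While $\pm\langle g-v,q\rangle_W>\tau$ for some $q\in\mathcal E(v)$, replace $v$ by the projection of $v\pm\tau q$. Each step lowers $\|g-v\|_W^2\le8$ by at least $\tau^2$. Let $\cV$ consist of all points reachable in at most $8/\tau^2$ steps.
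\end{proof}

\subsection{Proof of Proposition \ref{inverse}}
Fix $\lambda_0$ and $K$, and hence $\vartheta$ and $\eta$. For $\lambda_0\le\lambda\le C_0+1$ and $\beta\ge0$, put
\[
\ell_W(v,g)=\cR_W(v,g)-\lambda\|g-v\|_W^2,\qquad\omega_\beta(t)=\min(\lambda_0t/2,\beta).
\]
Let $\mathbf P(\lambda,\beta)$ be the following statement.
\begin{quote}
For every $\epsilon>0$ there is $\sigma>0$ such that, for every $\cP$ of mesh at most $\sigma$, there is $C$ with this property. For all $R\ge C$, all $\delta$, all windows $W$ and all $v\in\cK_W(\sigma)$, there is a dictionary $\cD_W(v)$ of size at most $R^C$ such that
\begin{equation}\label{P}
\ell_W(v,g)\le-\omega_\beta(\|g-v\|_W^2)+\epsilon
\end{equation}
whenever $g\in\cK_W(\sigma)$ and $g-v\perp_{1/C}\cD_W(v)$.
\end{quote}
By Lemma \ref{taylor}(2), \eqref{P} needs no orthogonality when $\|g-v\|_W^2\le4\eta$. The key point is that $\mathbf P$ improves itself.

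\begin{lem}\label{boot}
If $0<\beta\le\beta_0:=\lambda_0\eta/8$, then $\mathbf P(\lambda,\beta)$ implies $\mathbf P(\lambda,3\beta/2)$.
\end{lem}

We will follow a wave violating the new bound through $O(\log R)$ shrinking windows, until it correlates with a known function. We then return through the same windows, approximating the wave at the cost of boundedly many choices at each step.

\begin{proof}
Let $\kappa$ be a small absolute multiple of $\eta$. We may assume that $\epsilon$ is much smaller than $\beta$ and $\kappa$. Choose $\sigma$ for which $\mathbf P(\lambda,\beta)$ and Lemma \ref{taylor} hold with this $\epsilon$, and write $\cK_W=\cK_W(\sigma)$. The new statement will hold with a number $\sigma'\le\sigma$ chosen in Step 3. Fix $\cP$ of mesh at most $\sigma'$. Let $\tau\le\epsilon$ be smaller than the tolerances $1/C$ of the dictionaries $\cD_W$ and $\cD_W^0$. Constants in $O(\epsilon)$ are absolute. Constants in counts may depend on everything fixed so far, but not on $R$ or $\delta$.

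Fix a window $W_0$ and $g_0\in\cK_{W_0}(\sigma')$. Call $g\in\cK_{W_0}(\sigma')$ \emph{bad} if
\[
\|g-g_0\|_{W_0}^2>4\eta\quad\text{and}\quad\ell_{W_0}(g_0,g)\ge-3\beta/2.
\]
All other $g$ satisfy the required bound. We will find a set of $R^{O(1)}$ waves in $\cK_{W_0}$ which contains, for each bad $g$, some $v_0$ with
\begin{equation}\label{goal}
\|g-v_0\|_{W_0}^2\le\|g-g_0\|_{W_0}^2-\eta.
\end{equation}
This implies $\langle g-g_0,v_0-g_0\rangle_{W_0}\ge\eta/2$. So the vectors $(v_0-g_0)/3$ form the required dictionary.

\emph{Step 1: splitting.} Let $W$ be any window with $g_0\in\cK_W$. We drop it from norms and from $\ell$. Say that $v\in\cK_W$ \emph{splits} $g\in\cK_W$ if
\[
g-v\perp_\tau\{(v-g_0)/3\}\cup\cD_W^0(g_0)\cup\cD_W^0(v),
\]
and that it splits $g$ \emph{strongly} if also $g-v\perp_\tau\cD_W(v)$. We have the identity
\[
\cR_W(g_0,g)-\cR_W(g_0,v)-\cR_W(v,g)=\cT_W(g_0,v)-\cT_W(g_0,g)+\cT_W(v,g)-\cT_W(v,v).
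\]
So, by Lemma \ref{taylor}(3), a splitting satisfies
\begin{equation}\label{split}
\begin{aligned}
\|g-g_0\|^2&=\|v-g_0\|^2+\|g-v\|^2+O(\epsilon),\\
\ell(g_0,g)&=\ell(g_0,v)+\ell(v,g)+O(\epsilon).
\end{aligned}
\end{equation}
Lemma \ref{greedy} finds a splitting among $O(1)$ candidates, and a strong splitting among $R^{O(1)}$ candidates.

Fix a set $\cV_W\subset\cK_W$ of size $R^{O(1)}$ containing a strong splitting of every $g\in\cK_W$. If the radius of $W$ is at most $2\log R$, include in it the net from Lemma \ref{taylor}(4). Define
\[
\cM_W=\{g\in\cK_W:\ \|g-v\|^2\ge\|g-g_0\|^2-2\eta\ \text{ for all }v\in\cV_W\}.
\]
The conditions are affine in $g$, so $\cM_W$ is closed and convex. If $v\in\cV_W$ strongly splits $g\in\cM_W$, then $\|v-g_0\|^2\le2\eta+O(\epsilon)\le4\eta$ by \eqref{split}. Thus \eqref{P} applies to both $\ell(g_0,v)$ and $\ell(v,g)$. Since $\omega_\beta$ is subadditive and Lipschitz,
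\begin{equation}\label{upper}
\ell(g_0,g)\le-\omega_\beta(\|g-g_0\|^2)+O(\epsilon)\qquad\text{for all }g\in\cM_W.
\end{equation}

\emph{Step 2: improving an approximation.} Let $g,v\in\cM_W$ satisfy
\[
\ell(g_0,g)\ge-3\beta/2-O(\epsilon),\qquad\|g-v\|^2\le\|g-g_0\|^2-\eta.
\]
Suppose that $v$ splits $g$, and that either the splitting is strong or $\|g-v\|^2\le4\eta$. We claim that
\begin{equation}\label{contract}
\|g-v\|^2\le\eta/4.
\end{equation}
Indeed, $\|v-g_0\|^2\ge\eta/2$ by \eqref{split}, so \eqref{upper} gives $\ell(g_0,v)\le-\beta+O(\epsilon)$. Then \eqref{split} and \eqref{P} give $\omega_\beta(\|g-v\|^2)\le\beta/2+O(\epsilon)<\beta$. Hence $\|g-v\|^2<2\beta/\lambda_0\le\eta/4$.

\emph{Step 3: a chain of windows.} Let $g$ be bad. For a large constant $\Theta$, put
\[
U(y,r)=\ell_{W_{y,r}}(g_0,g)-\Theta\int(d(g)+d(g_0))W_{y,r}.
\]
By \eqref{pointwise} and Lemma \ref{waves}(1), $U\le O(1)-\frac\Theta2\int(d(g)+d(g_0))W_{y,r}$. Choose $\Theta=\Theta(\sigma)$ so that $U(y,r)\ge-1$ forces $g,g_0\in\cK_{W_{y,r}}(\sigma/2)$. Then choose $\sigma'\le\sigma$ with $2\Theta\sigma'\le\epsilon$. Writing $W_0=W_{y_0,r_0}$, we get $U(y_0,r_0)\ge-3\beta/2-\epsilon$.

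Suppose that $(y_j,r_j)$ is defined and $r_j>2\log R$. Put $a=1-r^2/r_j^2$ and $b=|y-y_j|^2/r_j^2$. As functions of $y$ and the time $r^2$, both $U$ and $2a-b$ solve the heat equation $\partial_{r^2}=\frac12\Delta_y$. Apply the maximum principle on the cylinder $|y-y_j|\le\kappa r_j$, $(1-\kappa)r_j\le r\le r_j$. It gives a point $(y_{j+1},r_{j+1})$ on the side or the bottom with
\[
U(y_{j+1},r_{j+1})\ge U(y_j,r_j)+\frac{\epsilon}{4\log R}(b_j-2a_j),
\]
where $a_j,b_j$ are the values of $a,b$ at that point. Since $\sum a_j\le2\sum\log(r_j/r_{j+1})\le2\log R$, the value of $U$ stays above $-3\beta/2-2\epsilon$. Since $U$ is bounded above, $\sum b_j=O(\log R)$. At each step $a_j\ge\kappa$ or $b_j=\kappa^2$. So we reach $r_n\le2\log R$ after $n=O(\log R)$ steps.

For $j\ge1$, round $(1-\epsilon)r_j$ down to a number $r_j'\in r_0(1-\epsilon)^{\mathbb N}$, and round $y_j$ to the nearest $y_j'\in\epsilon r_j'\mathbb Z^2$. The window $W_j=W_{y_j',r_j'}$ is at most $2W_{y_j,r_j}$ pointwise, so $g,g_0\in\cK_{W_j}$. Each $W_j$ has $O(1)$ possible successors. Hence only $R^{O(1)}$ chains occur as $g$ varies.

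If the centres and radii of two windows $W,W'$ differ by at most $tr$, with $t$ small, then $\|W'/W-1\|_{L^2(W)}\ll t$. By the Cauchy--Schwarz inequality and Lemma \ref{taylor}(1), this gives
\begin{equation}\label{chain}
\ell_{W_j}(g_0,g)\ge-3\beta/2-O(\epsilon)\qquad(0\le j\le n).
\end{equation}
By the choice of $\kappa$, it also gives
\begin{equation}\label{close}
\big|\|v-v'\|_{W_{j\pm1}}^2-\|v-v'\|_{W_j}^2\big|\le\eta/2\qquad(v,v'\in\cK_{W_j}).
\end{equation}
If $\eta\le\|g-g_0\|_{W_j}^2\le4\eta$, then Lemma \ref{taylor}(2) gives $\ell_{W_j}(g_0,g)\le-4\beta+\epsilon$, contrary to \eqref{chain}. By \eqref{close} and induction, $\|g-g_0\|_{W_j}^2>4\eta$ for all $j$. As $\cV_{W_n}$ contains a $\sqrt\eta$-net, it follows that $g\notin\cM_{W_n}$.

\emph{Step 4: returning along the chain.} Let $j$ be the least index with $g\notin\cM_{W_j}$. Some $v_j\in\cV_{W_j}$ satisfies $\|g-v_j\|_{W_j}^2<\|g-g_0\|_{W_j}^2-2\eta$. If $j=0$, this gives \eqref{goal}. Otherwise, by \eqref{close}, the same inequality holds on $W_{j-1}$ with $\eta$ in place of $2\eta$. Apply Lemma \ref{greedy} in $\cM_{W_{j-1}}$ with $v^*=v_j$. It gives a strong splitting $v_{j-1}$ among $R^{O(1)}$ candidates, and \eqref{contract} gives $\|g-v_{j-1}\|_{W_{j-1}}^2\le\eta/4$.

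Now suppose that $1\le l<j$ and $\|g-v_l\|_{W_l}^2\le\eta/4$. Then $\|g-v_l\|_{W_{l-1}}^2\le\eta$ by \eqref{close}. Lemma \ref{greedy} in $\cM_{W_{l-1}}$, with $v^*=v_l$, gives a splitting $v_{l-1}$ among only $O(1)$ candidates. Again \eqref{contract} gives $\|g-v_{l-1}\|_{W_{l-1}}^2\le\eta/4$. We end with a wave $v_0$ satisfying \eqref{goal}.

There are $R^{O(1)}$ choices for the chain, for $j$, for $v_j$ and for $v_{j-1}$. There are $O(1)^n=R^{O(1)}$ choices for the other $v_l$. So $v_0$ takes $R^{O(1)}$ values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Lemma \ref{taylor}(1) gives $\mathbf P(C_0,0)$. Suppose that $\mathbf P(\lambda,0)$ holds with $\lambda\le C_0$, and put $\lambda'=\lambda+\beta_0/16$. Separating the cases $\|g-v\|^2\le4\eta$ and $\|g-v\|^2>4\eta$, we get $\mathbf P(\lambda',\eta\beta_0/4)$. Finitely many applications of Lemma \ref{boot} give $\mathbf P(\lambda',\beta_0)$. Since $\omega_{\beta_0}(t)\ge\beta_0t/8$ on $[0,8]$, this implies $\mathbf P(\max(\lambda_0,\lambda-\beta_0/16),0)$.

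After finitely many repetitions we reach $\mathbf P(\lambda_0,0)$. Apply it with $v=0$ and $\epsilon=\lambda_0/2$. If $g$ is nearly orthogonal to $\cD_W(0)\cup\cD_W^0(0)$, then
\[
\cT_W(g,g)-\re c=\cR_W(0,g)+\cT_W(0,g)-\cT_W(0,0)\le3\lambda_0.
\]
Take the union of these dictionaries over the four values of $c$.
\end{proof}

\section{Bourgain's de-randomisation at the critical scale}\label{secder}
\subsection{The set $S'$}
Fix rational numbers $\epsilon,\lambda_0\in(0,1)$, an integer $K\ge4$, and a family $\cP$ with rational endpoints and mesh at most $\sigma(\lambda_0,K)$. For $X$ a large power of $2$, put
\[
R=(\log X)^{(1+\epsilon/2)\frac{\log2}{2}}.
\]
Let $\delta=2^{-j}\pi\ge1/R$ with $j\ge1$, and let $\cD$ be the dictionary of Proposition \ref{inverse}. For $q\in\cD$, $I\in\cP$ and $\theta\in\delta\mathbb Z$, define
\begin{equation}\label{U}
\begin{gathered}
b(t)=\int e^{i\langle x,\gamma(t)\rangle}\overline{q_I(x)}\,W_{0,R}(x)\,dx,\\
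U=\{e^{i(\theta+\delta t)}:\ |t|\le1,\ |b(t)|\ge R^{-1/2+\epsilon/10}\}.
\end{gathered}
\end{equation}
Schur's test for the kernel $e^{-R^2|\gamma(t)-\gamma(t')|^2/2}$ gives $\int_{-1}^1|b|^2\ll1/R$, and clearly $|b'|\ll R$. So the $R^{-3}$-neighbourhood of $U$ has length $O(R^{-\epsilon/5})$. There are $R^{O(1)}$ such sets and $R\le\log X$, so Lemma \ref{thin} applies to them with $\kappa=\epsilon/20$.

Together with \eqref{N} and Lemma \ref{four} for rational $\kappa$, this gives countably many conditions, each of density one. By a diagonal argument, there is a density one set $S'\subset S$ on which each of them holds with finitely many exceptions.

\subsection{Gaussian moments}
Fix a rational $\epsilon\in(0,1)$ and a sequence $E\to\infty$ in $S'$. Limits in this section are taken along an arbitrary non-principal ultrafilter, so that bounded sequences of numbers or measures converge.

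We now index the coefficients by $\xi\in\Lambda$, and assume only that
\[
a_{-\xi}=\overline{a_\xi},\qquad\sum|a_\xi|^2\le1,\qquad\max|a_\xi|^2\le N^{-1+o(1)}.
\]
Put $\mu=\sum|a_\xi|^2\delta_\xi$. By Lemma \ref{four}(3), an arc whose $\mu$-mass is bounded below has length $N^{-o(1)}$. Let $x$ be a centred Gaussian vector with covariance $N^{2+2\epsilon}\mathrm{Id}$. For $\phi:\Lambda\to\mathbb C$, put
\[
Z(\phi)=\sum_{\xi\in\Lambda}a_\xi\phi(\xi)e^{i\langle x,\xi\rangle},\qquad\|\phi\|^2=\int|\phi|^2d\mu.
\]
A \emph{multiplier} is a uniformly bounded sequence of functions with $\phi(-\xi)=\overline{\phi(\xi)}$. The aim of this section is the following.

\begin{prop}\label{clt}
For every multiplier $\phi$ we have $\EE e^{iZ(\phi)}=e^{-\|\phi\|^2/2}+o(1)$.
\end{prop}

A law whose characteristic function is Gaussian near the origin is Gaussian. So it will suffice to treat $|\phi|\le1$.

\begin{lem}\label{wick}
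Let $\phi_1,\dots,\phi_4$ be uniformly bounded, and put $c_{jk}=\int\phi_j(\xi)\phi_k(-\xi)d\mu$. Then
\[
\EE\,Z(\phi_1)Z(\phi_2)=c_{12}+o(1),\qquad\EE\prod_{j=1}^4Z(\phi_j)=c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23}+o(1).
\]
This remains true, uniformly, for Gaussian $x$ with any mean and with covariance at least $N^{2+\epsilon/2}\mathrm{Id}$.
\end{lem}
\begin{proof}
Expand the products and use Lemma \ref{four} with $\kappa=\epsilon/8$. Tuples whose sum exceeds $N^{-1-\kappa}$ in modulus are negligible, by the decay of the characteristic function of $x$. The other unpaired tuples contribute at most $N^{-\kappa/2+o(1)}$. The paired ones give the main terms, up to $O(\sum|a_\xi|^4)=o(1)$.
\end{proof}

\subsection{Diffuse sets of frequencies}
Call a sequence of symmetric sets $A\subset\Lambda$ \emph{diffuse} if there are arcs $\{e^{i(\theta+\delta t)}:|t|\le1\}$, with $\delta\le\pi/2$, such that:
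\begin{itemize}
\item the arc and its antipode cover $A$;
\item on the arc, $\mu|_A$ converges, in the variable $t$, to a non-zero measure $\nu$ without atoms.
\end{itemize}

\begin{lem}\label{diffuse}
Proposition \ref{clt} holds for multipliers supported on a diffuse set.
\end{lem}
\begin{proof}
Let $|\phi|\le1$. We have $\delta=N^{-o(1)}$. Enlarging the arc by a bounded factor, or replacing it by a half circle, we may assume that $\delta=2^{-j}\pi$ and $\theta\in\delta\mathbb Z$. Rotate the plane so that the arc consists of the points $(\sin\delta t,-\cos\delta t)$.

Since $R=N^{1+\epsilon/2+o(1)}$, we can write $x=x^0+(y_1/\delta,y_2/\delta^2)$, where $y$ has density $W=W_{0,R}$ and $x^0$ is an independent Gaussian vector. We condition on $x^0$; all estimates will be uniform in it. On the arc,
\[
\langle x,\xi\rangle=\langle x^0,\xi\rangle+\langle y,\gamma(t)\rangle-y_2/\delta^2.
\]

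Fix a small rational $\lambda_0$. Choose $K$ so that $\nu(J)<\vartheta(\lambda_0)$ for all $J$, and let $0<\tau<\min(\sigma(\lambda_0,K)/4,\lambda_0^2)$. Choose $\cP$, with rational endpoints and mesh at most $\sigma$, so that each $I$, and also the complement of $\bigcup I$, has $\nu$-mass less than $\tau$. Writing $t_\xi$ for the parameter of $\xi$, define the wave
\[
g_I(y)=\sum_{t_\xi\in I}a_\xi\phi(\xi)e^{i\langle x^0,\xi\rangle}e^{i\langle y,\gamma(t_\xi)\rangle},\qquad\text{and put}\quad m_I=\sum_{t_\xi\in I}|a_\xi\phi(\xi)|^2.
\]
By Lemma \ref{wick}, up to $o(1)$ the variables $|g_I|^2$ are uncorrelated, with means $m_I$ and variances $m_I^2$. Hence $\int d(g)W\le2\tau+o(1)$, and $g\in\cK_W(\sigma)$.

Let $q\in\cD$ and $I\in\cP$, and let $U$ be as in \eqref{U}. The frequencies outside $U$ contribute at most $\sqrt N R^{-1/2+\epsilon/10}=o(1)$ to $\int g_I\overline{q_I}W$. By Lemma \ref{wick}, those in $U$ contribute at most $\mu(U)^{1/2}+o(1)$. This is $o(1)$, by flatness and the definition of $S'$. So Proposition \ref{inverse} applies to $g$.

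Write $X_I=X_I(g)$. By Lemma \ref{wick}, each of
\[
Z(\phi)-\sum X_I,\qquad\sum X_I^2-\|\phi\|^2,\qquad\sum|X_I|^3,\qquad1_{Q(g)>2}
\]
has $L^1(W)$ norm $O(\sqrt\tau)$. Moreover, $\prod(1+iX_I)$ is bounded where $Q(g)\le2$, and it equals $\exp\big(i\sum X_I+\frac12\sum X_I^2+O(\sum|X_I|^3)\big)$. Proposition \ref{inverse} therefore gives $e^{\|\phi\|^2/2}\EE e^{iZ(\phi)}=1+O(\lambda_0)$. Let $\lambda_0\to0$.
\end{proof}

\begin{lem}\label{indep}
Let $A$ be diffuse and let $h_1,\dots,h_n=O(N)$ be vectors. Suppose that, for each $j$, the image of $\mu|_A$ under $\xi\mapsto e^{i\langle h_j,\xi\rangle}$ has a limit without atoms. Let $H_j$ be functions with $|H_j|\le1$ and $\EE|H_j(x+h_j)-H_j(x)|\to0$. Then, for every multiplier $\phi$ supported on $A$,
\[
\EE\Big[\big(e^{iZ(\phi)}-e^{-\|\phi\|^2/2}\big)\prod_{j\le n}H_j(x)\Big]\to0.
\]
\end{lem}
\begin{proof}
We use induction on $n$; the case $n=0$ is Lemma \ref{diffuse}. Let $G(x)$ be the first factor, and put $G_k=G(x+kh_n)$. Translation by $O(N)$ changes the law of $x$ by $o(1)$ in total variation. So, for fixed $M$, the expectation equals
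\[
\EE\Big[H_n(x)\frac1M\sum_{k=1}^MG_k\prod_{j<n}H_j(x+kh_n)\Big]+o(1).
\]
Remove $H_n$ by the Cauchy--Schwarz inequality and expand the square. Each $G_k\overline{G_{k'}}$ is a linear combination of functions $e^{iZ(\phi')}$ with $\phi'$ supported on $A$. The functions $H_j(x+kh_n)\overline{H_j(x+k'h_n)}$ satisfy the same hypothesis as $H_j$. By the induction hypothesis and Lemma \ref{diffuse}, the squared modulus of our expectation is at most
\[
\frac1{M^2}\sum_{k,k'}|\EE\,G_k\overline{G_{k'}}|+o(1)\ll\frac1{M^2}\sum_{k,k'}\Big|\int|\phi|^2e^{i(k-k')\langle h_n,\xi\rangle}d\mu\Big|+o(1).
\]
In the limit, the integrals are Fourier coefficients of a measure without atoms. By Wiener's lemma their average tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{clt}}
Put $\Psi(\phi)=e^{\|\phi\|^2/2}\EE e^{iZ(\phi)}-1$. Suppose that $|\Psi(\phi)|\ge2\lambda$ for a multiplier $|\phi|\le1$ and a fixed $\lambda>0$. For each $E$, choose $\phi$ to maximise $|\Psi(\phi)|-\lambda\|\phi\|^2$ subject to $|\phi|\le1$, and replace $a_\xi$ by $a_\xi\phi(\xi)$. The total mass of $\mu$ is then bounded below, and
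\begin{equation}\label{max}
|\Psi(1)-\Psi(\phi)|\ge\lambda(\|1\|^2-\|\phi\|^2)\qquad\text{for all multipliers }|\phi|\le1.
\end{equation}
We will contradict \eqref{max} by removing a diffuse set.

Write $e_h(\xi)=e^{i\langle h,\xi\rangle}$. On the group of sequences $h=O(N)$, consider the translation invariant pseudometric $\lim\|e_h-e_{h'}\|$.

\emph{Step 1: for some $\eta>0$, balls of radius $\eta$ are totally bounded.} If not, such a ball contains an infinite $\eta'$-separated set, for some $\eta'>0$. By Ramsey's theorem, for any $n\ge2$ we can pick $h_1,\dots,h_n$ in this set whose squared mutual distances agree to within $1/n$. Let $\phi$ be the average of the $e_{h_j}$, and put $w_j=e_{h_j}-\phi$. Then $\|w_j\|\ll\eta$, we have $\int w_j\overline{w_k}\,d\mu=O(1/n)$ for $j\ne k$, and
\[
v:=\frac1n\sum_j\|w_j\|^2=\|1\|^2-\|\phi\|^2\gg\eta'^2.
\]
By Lemma \ref{wick}, $\EE|Z(w_j)|^3\ll\eta\|w_j\|^2+o(1)$ and $\EE\big(\frac1n\sum Z(w_j)^2-v\big)^2\ll1/n$. As $\sum w_j=0$, Taylor's formula gives
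\[
\EE e^{iZ(1)}+o(1)=\frac1n\sum_j\EE e^{iZ(e_{h_j})}=e^{-v/2}\EE e^{iZ(\phi)}+O(\eta v+n^{-1/2}).
\]
So $|\Psi(1)-\Psi(\phi)|\ll\eta v+n^{-1/2}$. If $\eta$ is a small multiple of $\lambda$ and $n$ is large, this contradicts \eqref{max}.

Call a sequence $1\le\rho\le N$ \emph{tight} if $\{h:|h|\le\rho\}$ is totally bounded. For example, $\rho=1$ is tight.

\emph{Step 2: if $\rho$ is tight and $\tau>0$, then boundedly many arcs of length $1/\rho$ carry all but $O(\tau^2)$ of the mass of $\mu$.} Take a $\tau$-net of finite size $n$. It gives a subset of $B(\rho)$, of relative area at least $1/n$, on which $\|e_h-e_{h'}\|\le4\tau$. For $\xi\in\mathbb R^2$, let $\chi(\xi)$ be the average of $e_h(\xi)$ over this subset. Then $\int(1-|\chi|^2)d\mu\le8\tau^2$. The function $\chi$ is $\rho$-Lipschitz, and $\int_{\mathbb R^2}|\chi|^2\ll n/\rho^2$ by Plancherel's theorem. So $\{|\chi|\ge1/2\}$ is covered by $O(n)$ discs of radius $1/\rho$, as required.

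In particular, a tight sequence satisfies $\rho=N^{o(1)}$.

\emph{Step 3: for some tight $\rho$, the group $\mathbb H(\rho)=\{h=O(\rho)\}$ is not totally bounded.} Suppose otherwise, and put $\rho_0=1$. Given a tight $\rho_j$, take a finite $\eta/10$-net $\mathcal F$ of $\mathbb H(\rho_j)$ containing $0$. For each $E$, let $h$ be a shortest vector with $\min_{k\in\mathcal F}\|e_h-e_k\|=\eta/2$. Such a vector exists with $|h|\le N$, since otherwise $N$ would be tight by Step 1.

The distance from $h$ to $\mathbb H(\rho_j)$ is at least $2\eta/5$. So $\rho_{j+1}=|h|$ exceeds $\rho_j$, and it is tight by Step 1. Subtract from $h$ its nearest point of $\mathcal F$. We obtain an element of $\mathbb H(\rho_{j+1})$ at distance $\eta/2$ from $0$ and at least $2\eta/5$ from $\mathbb H(\rho_j)$. Repeating this produces an infinite separated subset of a ball of radius $\eta$, contrary to Step 1.

\emph{Step 4: conclusion.} Take $\rho$ from Step 3, put $\delta=1/\rho$, and identify antipodal points. Apply Step 2 with $\tau=1,\frac12,\frac13,\dots$, and group together the arcs at distance $O(\delta)$ from each other. This gives countably many clusters, with centres $e^{i\theta_l}$. Around each centre, $\mu$ has a vague limit $\nu_l$ in the variable $t$ defined by $\xi=e^{i(\theta_l+\delta t)}$, and these limits account for all the mass. If $\rho$ is bounded, there is just one cluster.

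If every $\nu_l$ were purely atomic, then boundedly many arcs of length $o(\delta)$ would carry all but an arbitrarily small part of the mass. This would make $\mathbb H(\rho)$ totally bounded. So some $\nu_l$, say $\nu_1$, has a non-zero continuous part. Hence there is $c>0$ such that, for each small $\tau>0$, we can find disjoint symmetric sets $A,B_1,\dots,B_n\subset\Lambda$, carrying all but $\tau^2$ of the mass, as follows.
\begin{itemize}
\item $A$ is diffuse, lies within $O(\delta)$ of $e^{i\theta_1}$, and has $\mu(A)\ge c$. It is obtained by deleting arcs of length $o(\delta)$ around a slowly growing number of atoms of $\nu_1$.
\item Each $B_j$ is the part of $\Lambda$ in an arc of one of two kinds. Either the arc has length $O(\delta)$ and distance $\Delta_j$ from $e^{i\theta_1}$, with $\Delta_j/\delta\to\infty$. Or it has length $o(\delta)$ and surrounds an atom of $\nu_1$, in which case we put $\Delta_j=\delta$.
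\end{itemize}

Let $e^{i\alpha_j}$ be the midpoint of the $j$-th arc. Let $h_j$ point in this direction, with $|h_j|\in2\pi\mathbb Z$ and $|h_j|\asymp1/(\delta\Delta_j)=N^{o(1)}$. The square of the length of the arc is $o(\delta\Delta_j)$, so $e_{h_j}\to1$ uniformly on $B_j$. On $A$, the derivative of $\langle h_j,\xi\rangle$ with respect to $t$ is $-|h_j|\delta\sin(\theta_1-\alpha_j+\delta t)$, which converges to a non-zero analytic function. So the image of $\mu|_A$ under $e_{h_j}$ has a limit without atoms.

Lemma \ref{indep} now applies with $H_j=e^{iZ(1_{B_j})}$. With $B=\bigcup B_j$, it gives $\Psi(1_{A\cup B})=\Psi(1_B)+o(1)$. Thus $|\Psi(1)-\Psi(1_B)|\ll\tau$ by Lemma \ref{wick}. But \eqref{max} bounds this below by $\lambda c$, a contradiction for small $\tau$. \qed

\section{Concluding the proof}
We count nodal domains by integrating the reciprocal of their area. This is a variant of the integral-geometric sandwich of \cite{NS}, and it needs no bound on the nodal length of $f$.

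\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\epsilon<1$ is rational. Take any sequence of admissible $E,f,s,z$. After passing to a subsequence, $\mu_f\to\mu$ for some probability measure $\mu$. By Theorem \ref{NS}, it suffices to show that $\cN_f(s,z)/(\pi s^2E)\to c_{NS}(\mu)$.

Let $x$ be uniform in $B(s,z)$, and put $F_x(y)=f(x+y/\sqrt E)$. By \eqref{N}, $N^{1+\epsilon}=o(s\sqrt E)$. So adding to $x$ an independent isotropic Gaussian vector of standard deviation $N^{1+\epsilon}/(2\pi\sqrt E)$ changes its law by $o(1)$ in total variation. Proposition \ref{clt} holds for every flat sequence, hence uniformly over the translates of $f$. Apply it to the multipliers $\sum_jt_je^{2\pi i\langle y_j,\xi\rangle}$ with $t_j$ real. It shows that the finite dimensional distributions of $F_x$ converge to those of $F_\mu$. After the same smoothing, Lemma \ref{wick} bounds the second moments of all derivatives, which gives tightness. Therefore $F_x\to F_\mu$ in law, for locally uniform convergence.

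By the Faber--Krahn inequality, a bounded nodal domain of a solution of $\Delta F+4\pi^2F=0$ has area at least some absolute constant $1/C_1$. For continuous $F$, let $\Omega(F)$ be the nodal domain containing $0$, and define
\[
\varphi(F)=\min\big(C_1,|\Omega(F)|^{-1}\big),\qquad\varphi_\rho(F)=\varphi(F)\,1_{\overline{\Omega(F)}\subset B(\rho)}.
\]
Both are set to $0$ if $F(0)=0$. Integrating over each nodal domain gives
\begin{equation}\label{sandwich}
\EE\varphi_\rho(F_x)-O\Big(\frac{\rho}{s\sqrt E}\Big)\le\frac{\cN_f(s,z)}{\pi s^2E}\le\EE\varphi(F_x).
\end{equation}

Suppose that $F$ is smooth, has no singular zeros, and $F(0)\ne0$. Every compact subset of $\Omega(F)$ lies in $\Omega(F')$ for $F'$ close to $F$, so $\varphi$ is upper semicontinuous at $F$. If $\Omega(F)$ is bounded, then $F$ changes sign across its boundary, so $\Omega(F')$ lies in any given neighbourhood of it for $F'$ close to $F$. Thus $\varphi_\rho$ is lower semicontinuous at $F$. Consequently, every limit point of the middle term in \eqref{sandwich} lies between $\EE\varphi_\rho(F_\mu)$ and $\EE\varphi(F_\mu)$.

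Integrate these functionals over the translates of $F_\mu$ by points of $[-\rho,\rho]^2$. By stationarity, $4\rho^2\EE\varphi_{3\rho}(F_\mu)$ is at least the expected number of nodal domains inside this square. Likewise, $4\rho^2\EE\varphi(F_\mu)$ is at most the expected number which meet it. By Rice's formula on the boundary, these two numbers differ by $O(\rho)$. Theorem \ref{NS} gives
\[
\EE\varphi_{3\rho}(F_\mu)\ge c_{NS}(\mu)-O(1/\rho),\qquad\EE\varphi(F_\mu)\le c_{NS}(\mu)+O(1/\rho).
\]
Letting $\rho\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $n=\lfloor N/16\rfloor$. Consider the polytope of real vectors $(b_\xi)_{\xi\in\Lambda}$ with
\[
b_{-\xi}=b_\xi,\qquad|b_\xi|\le1,\qquad\sum_\xi b_\xi\xi^j=0\quad(0\le j\le n),
\]
where $\xi^j$ is a complex power. There are $N/2$ variables and at most $2n+2$ real equations. So at an extreme point, at least $N/2$ of the $N$ numbers $b_\xi$ equal $\pm1$.

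Fix such a point, and put $G(x)=\sum b_\xi e^{i\langle x,\xi\rangle}$. The measure $\sum b_\xi\delta_\xi$ annihilates all polynomials of degree at most $n$ in the coordinates of $\xi$. By Taylor's formula, $G$ and $\nabla G$ are $O(N(e/3)^n)=o(1)$ on $B(n/3)$.

Fix $\xi_0\in\Lambda$, and put $\widetilde G(x)=G(x)+2\cos\langle x,\xi_0\rangle$. From a point of $B(n/4)$ where $\widetilde G>0$, move parallel to $\xi_0$ to the nearest line on which the cosine equals $1$. Along the way, at each point either $\widetilde G$ is increasing or the cosine exceeds $1/2$, so $\widetilde G$ stays positive. Then follow that line out of the ball. Negative values are treated in the same way. Hence no nodal domain of $\widetilde G$ lies in $B(n/4)$.

Let $f(x)$ be the $L^2$-normalisation of $\widetilde G(2\pi\sqrt E(x-z))$. Then $|a_\xi|^2\le4/(N/2-2)\le10/N$, and $\cN_f(s,z)=0$ for $s\sqrt E\le n/8\pi$. This includes $s\sqrt E\le N/500$.

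Finally, $\Lambda_E$ equidistributes on $\mathbb S^1$ along a density one subset of $S$ \cite{EH}. Along this subset, every limit of $\mu_f$ has bounded density, so $c_{NS}(\mu_f)\gg1$ by Theorem \ref{NS}.
\end{proof}

\end{document}
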